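\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\FM}{{\mathfrak M}}
\newcommand{\en}{_{\mathrm{En}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Isom}{Isom}

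\title[The Gromov--Hausdorff compactification for Enriques surfaces]{The Gromov--Hausdorff Compactification for Enriques Surfaces as a Quotient of the Satake Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ouyang proved that a Satake compactification maps continuously onto the Gromov--Hausdorff compactification of the space of unit-diameter Ricci-flat Enriques surfaces. We determine every fiber of this map, and so describe the Gromov--Hausdorff compactification as an explicit quotient. Over limits of dimension at least $3$ the map is injective, apart from mirror pairs of flat $4$-orbifolds. Over spheres, projective planes and disks it has degrees $9$, $2$ and $4$. Its finite fibers there have at most $108$, $12$ and $16$ points, and these bounds are attained. Infinite fibers occur exactly over five families of flat $2$-orbifolds and over the segment.
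\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A comparison between a metric and an arithmetic compactification involves two questions: whether the limiting periods determine the limit space, and how much of the periods the limit space remembers. For K3 surfaces, the first question was answered by Ouyang and Tian \cite{OT}, who proved a conjecture of Odaka and Oshima \cite{OO}; see \cite{GW,GTZ,SZ} for the underlying collapsing theory. The second was studied by Hashimoto and Ueda \cite{HU} and by Ouyang \cite{O1}. They showed that a general $2$-dimensional K3 limit determines its boundary point.

For Enriques surfaces, Ouyang \cite{O2} has answered the first question. In this paper we answer the second, for every limit space. In contrast with the K3 case, a general $2$-dimensional limit does not determine its boundary point.

Let $\Lambda$ be the K3 lattice, $\rho$ its Enriques involution, and $\Gamma$ the centralizer of $\rho$ in $O(\Lambda)$. The period space $\CM\en$ is the set of $\rho$-invariant positive $3$-planes in $\Lambda_\IR$ modulo $\Gamma$. Write $\overline\CM\en$ for its adjoint Satake compactification. Write $\FM\en^{sm}$ for the space of unit-diameter Ricci-flat Enriques surfaces, and $\overline\FM\en$ for its Gromov--Hausdorff (GH) closure. The main theorem of \cite{O2} provides a continuous surjection
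\[
\overline\Phi:\overline\CM\en\longrightarrow\overline\FM\en
\]
and finds the type of limit on each of the $32$ boundary strata. Since $\overline\CM\en$ is compact, $\overline\Phi$ is a quotient map. To know the topological space $\overline\FM\en$ is therefore to know the fibers $F(Y)\coloneqq\overline\Phi^{-1}(Y)$. Our main result lists them. We name flat orbifolds by their crystallographic groups and label strata as in \cite{O2}.

\begin{theorem}\label{thm:main}
Let $Y\in\overline\FM\en$.
\begin{enumerate}
\item If $\dim Y=4$, then $F(Y)$ is one point, unless $Y$ is a flat eight-nodal orbifold (Definition~\ref{def:orbifold}) with no orientation-reversing isometry. In that case it is two points.
\item If $\dim Y=3$, then $F(Y)$ is one point. The strata $\CM(b_3)$, $\CM(b_4)$, $\CM(b_5)$ map bijectively onto the moduli spaces of unit-diameter flat orbifolds of types $P2_1/c$, $C2/c$, $P2/c$.
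\item If $\dim Y=2$, then the cardinality of $F(Y)$ is as follows.
\[
\begin{array}{c|c|c|c|c}
Y&\text{open stratum}&\text{general}&\text{largest finite}&\text{infinite exactly for}\\ \hline
S^2&\CM(a_{1,1})&9&108&p2\\
\IR\IP^2&\CM(a_{2,1})&2&12&pgg\\
D^2&\CM(a_{2,2})&4&16&pmm,\ pmg,\ cmm
\end{array}
\]
The general value is taken on an open dense subset of the stratum. For $p2$, the fiber has at most three components, each homeomorphic to $S^2\vee S^2$ or $D^2\vee D^2$. For $pgg$ it is a circle or an arc. For $pmm$, $pmg$ and $cmm$ it is an arc.
\item If $Y$ is the unit segment, then $F(Y)$ consists of $17$ strata and has two connected components.
\end{enumerate}
\end{theorem}

Part (3) comes from an explicit description of the equivalence relation. Let $V$ be the set of pairs $p=(a,b)$ of binary forms of degrees $8$ and $12$ such that no point of $\IP^1$ has $\ord a\ge4$ and $\ord b\ge6$. Such a pair defines a Weierstrass surface $Z_p$ with discriminant $\Delta$,
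\[
y^2=x^3+a(u,v)x+b(u,v),\qquad \Delta=4a^3+27b^2,
\]
and a generalized K\"ahler--Einstein metric $g_p$ on $\IP^1$. The group $\CG$ of linear and antilinear automorphisms of $\IC^2$, taken modulo $\pm1$, acts on $V$. It contains the involutions
\[
\tau_S(u,v)=(u,-v),\qquad \tau_P(u,v)=(-\bar v,\bar u),\qquad \tau_D(u,v)=(\bar u,\bar v).
\]
For $\nu\in\{S,P,D\}$, let $\CG_\nu$ be the centralizer of $\tau_\nu$. We define spaces of \emph{decorated pairs} $\widehat V_\nu\to V_\nu$, on which $\CG_\nu$ acts.
\begin{itemize}
\item $V_S$ is the fixed set of $\tau_S$. A point of $\widehat V_S$ is a pair $p\in V_S$ together with a root of $x^3+ax+b$ over each of $0,\infty\in\IP^1$.
\item $V_P=\widehat V_P$ is the fixed set of $\tau_P$.
\item $V_D$ is the set of real pairs with $\Delta\le0$ on $\IR\IP^1$, so that the cubic has real roots $x_1\le x_2\le x_3$ there. The \emph{wall} is the set of $p\in V_D$ with $x_2=x_3$ at some real point. The space $\widehat V_D$ consists of two copies of $V_D$ glued along the wall, and $\CG_D$ preserves each copy.
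\end{itemize}
A \emph{star point} of $p$ is a point where $\ord a\ge2$ and $\ord b\ge3$. If $p\in V_S$, write $p=(a_0(u^2,v^2),b_0(u^2,v^2))$ and put $p^*=(u^2v^2a_0,u^3v^3b_0)$. Then $p\mapsto p^*$ identifies $V_S$ with the set of pairs in $V$ having star points at $0$ and $\infty$.

\begin{theorem}\label{thm:model}
Let $\CN\subset\overline\CM\en$ be the set of points with $2$-dimensional limit. There is a homeomorphism
\[
\CN\cong(\CG_S\backslash\widehat V_S)\sqcup(\CG_P\backslash\widehat V_P)\sqcup(\CG_D\backslash\widehat V_D)
\]
under which $\overline\Phi$ sends a point over $p\in V_\nu$ to $Y_p\coloneqq(\IP^1,g_p)/\tau_\nu$, scaled to unit diameter. Two points have the same image if and only if they have the same type $\nu$ and are related by a sequence of the following operations within $\widehat V_\nu$:
\begin{enumerate}
\item changing the decoration;
\item replacing $(a,b)$ by $(\lambda^2a,\lambda^3b)$ with $\lambda\in\IC^*$;
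\item for nonconstant $j$-invariant, applying a fiberwise cyclic isogeny of degree at most $9$ that commutes with $\tau_\nu$;
\item for $p=(\alpha G^2,\beta G^3)$ with $G$ a quartic, changing the constants $\alpha,\beta$;
\item for $\nu=S$, moving another pair of star points of $p^*$ to $\{0,\infty\}$.
\end{enumerate}
\end{theorem}

In particular, the $2$-dimensional limits are now classified up to isometry. In the spherical case the answer is intrinsic.

\begin{corollary}\label{cor:sphere}
A metric $2$-sphere is a limit of Ricci-flat Enriques surfaces if and only if it is a limit of Ricci-flat K3 surfaces and has at least two points of cone angle at most $\pi$.
\end{corollary}

The fibers also count the different ways in which smooth metrics approach a limit.

\begin{corollary}\label{cor:branches}
For every sufficiently small open neighborhood $N$ of $Y\in\overline\FM\en$, exactly $|\pi_0(F(Y))|$ connected components of $N\cap\FM\en^{sm}$ accumulate at $Y$. This number is $9$, $2$, $4$ at a general sphere, projective plane, disk. It is $2$ at the segment, and its maximum is $108$.
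\end{corollary}

Thus $\overline\FM\en$ differs from every compactification in which the smooth locus is locally connected at the boundary.

We take the continuity theorems of \cite{OT,O2} as input. The spaces in Theorem~\ref{thm:main}(2) appear in \cite{O2}; the new assertion there is injectivity. The oriented form of Theorem~\ref{thm:main}(1) is sketched in \cite[Rem.~3.5]{O2}, and its failure without orientations is noted for Kummer orbifolds in \cite{OT}. Lemma~\ref{lem:same} is a form of \cite[Thm.~4]{O1}. The number $9$ reflects the classical construction of Enriques surfaces from a rational elliptic surface by two logarithmic transformations \cite{BHPV}. The two sheets of $\widehat V_D$ are a real analogue, in the spirit of the real Tate--Shafarevich group of \cite{DIK}. For the topology of the smooth locus, see \cite{Wei}.

Section~2 states the results that we use, and Section~3 treats non-collapsing limits. Section~4 constructs the homeomorphism of Theorem~\ref{thm:model}. Section~5 computes the fibers over collapsed limits.

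\section{Preliminaries}

\subsection{The Satake Boundary}
Definite lattices are taken to be negative definite, and a root is a vector of square $-2$. We write
\[
\Lambda=U\oplus(U\oplus E_8)\oplus(U\oplus E_8),\qquad\rho(z,x,y)=(-z,y,x).
\]
Superscripts $\pm$ denote eigenlattices. Note that $\Lambda^+=U(2)\oplus E_8(2)$ has no roots. Let $\CM\en^0\subset\CM\en$ be the locus of planes orthogonal to no root; it maps bijectively to $\FM\en^{sm}$.

Let $\ell$, $I$, $W$ denote primitive isotropic sublattices of ranks $1$, $2$, $3$. The boundary points of the adjoint Satake compactification $\overline\CM_{K3}$ are the $O(\Lambda)$-classes of the following data \cite[\S6]{OO}:
\begin{itemize}
\item[(a)] $(\ell,Q)$, with $Q$ a positive $2$-plane in $(\ell^\perp/\ell)_\IR$;
\item[(b)] $(W,[h])$, with $h$ an inner product on $W_\IR$ up to scale;
\item[(c)] $(\ell\subset W,[h])$, with $h$ an inner product on $(W/\ell)_\IR$ up to scale;
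\item[(d)] $I$.
\end{itemize}
In (b), $[h]$ is the limit of the forms $w\mapsto|\mathrm{pr}_Hw|^2$ along the degenerating $3$-planes $H$. The boundary points of $\overline\CM\en$ are the $\Gamma$-classes of $\rho$-invariant data \cite[\S4]{O2}.

\begin{theorem}[\cite{OT}; {\cite[Lem.~3.2, Prop.~4.6, Thm.~5.6]{O2}}]\label{thm:input}\leavevmode
\begin{enumerate}
\item The K3 limit has dimension $2$ in case \textup{(a)}. If $W^\perp/W\cong D_{16}^+$, it has dimension $3$ in case \textup{(b)} and dimension $2$ in case \textup{(c)}. At all other boundary points it is a segment.
\item Up to scale, $\overline\Phi(\xi)$ is the quotient of the K3 limit by an isometric $\IZ_2$-action. The action is nontrivial on the three strata of type \textup{(a)}.
\item Every point of $\overline\CM\en$ has a basis of neighborhoods whose intersections with $\CM\en^0$ are connected.
\end{enumerate}
\end{theorem}

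\subsection{Weierstrass Surfaces}
The set $V$ is the GIT stable locus \cite{Mir}, so $\CG$ acts properly on it, with finite stabilizers. Elements of $\CG$ correspond to the holomorphic and anti-holomorphic isomorphisms of Weierstrass fibrations. The scalar $i$ acts as the fiberwise inversion.

If $\Delta\not\equiv0$, let $w_1,w_2$ be an oriented basis of periods of $dx/y$. In an affine coordinate $t$ we have $g_p=\mathrm{Im}(\bar w_1w_2)|dt|^2$. If $\Delta\equiv0$, then $p=(-3G^2,2G^3)$ with $G$ a squarefree quartic, and $g_p=|G|^{-1}|dt|^2$. We regard $g_p$ as defined up to a constant factor. It has nonnegative curvature, and its cone angles are
\[
2\pi\bigl(1-\min(\tfrac14\ord a,\tfrac16\ord b)\bigr)>0.
\]
The star points are therefore the points of cone angle at most $\pi$.

Let $V^0\subset V$ be the locus where $Z_p$ is smooth. For $p\in V^0$, the orthogonal complement $L_p\subset H^2(Z_p,\IZ)$ of the fiber and the zero section is even unimodular of signature $(2,18)$. It contains the period plane $Q_p$ in its real span. By the Torelli theorem and surjectivity of the period map, the planes that occur are those orthogonal to no root. Moreover, the isometries $(L_p,Q_p)\to(L_{p'},Q_{p'})$ correspond bijectively to the elements of $\CG$ carrying $p$ to $p'$. Those reversing the orientation of the plane correspond to antilinear elements.

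\begin{theorem}[{\cite[\S7]{OO}; \cite[Appendix]{OT}}]\label{thm:OO}
Let $\CB\subset\overline\CM_{K3}$ be the locus with $2$-dimensional limit. The period map extends to a homeomorphism $\CG\backslash V\cong\CB$. It sends the pairs with $\Delta\equiv0$ to the points of type \textup{(c)}, and the K3 limit at $p$ is $(\IP^1,g_p)$. If $p_i\to p$ in $V$, then after rescaling and passing to a subsequence, $g_{p_i}\to g_p$ smoothly outside a finite set.
\end{theorem}

\subsection{Involutions of K3 Surfaces}

\begin{theorem}[Nikulin {\cite[Thms.~3.6.2, 3.6.3, 3.10.6]{N1}, \cite[Thm.~4.2.2]{N2}}]\label{thm:nikulin}\leavevmode
\begin{enumerate}
\item Consider an involution of a K3 surface that is either anti-holomorphic, or holomorphic and anti-symplectic. Its fixed set is empty if and only if its invariant lattice is $U(2)\oplus E_8(2)$. Its fixed set consists of two tori if and only if its invariant lattice is $U\oplus E_8(2)$.
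\item An indefinite even $2$-elementary lattice $M$ is determined by its signature and discriminant form, and $O(M)\to O(M^\vee/M)$ is onto.
\end{enumerate}
\end{theorem}

By (2), an involution of an even unimodular lattice whose anti-invariant lattice is indefinite is determined up to conjugacy by its invariant lattice.

\section{Non-collapsing Limits}

We use a complex structure on the K3 cover for which the deck involution is anti-holomorphic; compare \cite{Yo}. With this choice, every singular period can be reached by varying only the K\"ahler class.

\begin{definition}\label{def:orbifold}
An \emph{Enriques orbifold} is an oriented unit-diameter quotient $X/\sigma$. Here $X$ is a K3 surface with at worst rational double points and a Ricci-flat K\"ahler orbifold metric, and $\sigma$ is an anti-holomorphic isometric involution acting freely on the minimal resolution $\widetilde X$.

A \emph{flat eight-nodal orbifold} is a quotient $T^4/\langle-1,\sigma\rangle$ of a flat torus. Here $\sigma$ is an isometric involution commuting with $-1$, its linear part is $\diag(1,1,-1,-1)$, and both $\sigma$ and $-\sigma$ act freely.
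\end{definition}

A flat eight-nodal orbifold is an Enriques orbifold for each of its two orientations. The underlying complex surfaces are studied in \cite{MP}.

\begin{proposition}\label{prop:oriented}
Periods give a bijection from oriented isometry classes of Enriques orbifolds to $\CM\en$. Under this bijection, $\overline\Phi$ forgets the orientation.
\end{proposition}

\begin{proof}
Given $Y=X/\sigma$, let $H\subset H^2(\widetilde X,\IR)$ be spanned by the parallel self-dual forms. By Theorem~\ref{thm:nikulin}, $\sigma^*$ is conjugate to $\rho$, so $H$ defines a point of $\CM\en$.

This point depends only on the oriented metric space $Y$. Indeed, $X^{\rm reg}\to Y^{\rm reg}$ is the double cover trivializing the flat bundle of self-dual forms, so $Y$ determines the metric space $X$ and $\sigma$. The complex structure can vary only in the circle of parallel complex structures reversed by $\sigma$. The singularities are locally trivial along this circle. Hence the minimal resolutions form a continuous family with involution, in which $H$ is constant.

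Now fix $H$, with an orthonormal basis $\kappa\in\Lambda^+_\IR$, $\omega_1,\omega_2\in\Lambda^-_\IR$. After rotating the complex structure and possibly changing the sign of the marking, any Enriques orbifold with period $H$ has holomorphic period $\kappa+i\omega_1$ and K\"ahler class a positive multiple of $\omega_2$. The marked K3 surfaces with period $\kappa+i\omega_1$ on which $\omega_2$ is nef correspond to the chambers $C$ of the finite root system in $H^\perp$. By the Torelli theorem, $\rho$ is induced by an anti-holomorphic involution $\sigma$ exactly when $\rho C=-C$. This involution is free by Theorem~\ref{thm:nikulin}.

Since $\Lambda^+$ has no roots, a general $v\in H^\perp\cap\Lambda_\IR^-$ lies in a chamber $C$, and then $\rho C=-C$. If $wC$ is another such chamber, simple transitivity of the Weyl group gives $\rho w\rho=w$. Thus $(\widetilde X,\sigma,\omega_2)$ is unique up to isomorphism. Contracting the curves orthogonal to $\omega_2$ and applying \cite{KT}, we obtain exactly one Enriques orbifold $X/\sigma$ with period $H$.

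For small $s>0$, the class $\omega_2+sv$ is K\"ahler and its Ricci-flat metric is $\sigma$-invariant. The quotient is the Enriques surface with period $\langle\kappa,\omega_1,\omega_2+sv\rangle$. As $s\to0$, these metrics converge to that of $X$, smoothly away from the contracted curves and in the GH sense \cite[Thm.~1.6]{CT}. The involution does not depend on $s$, so $\overline\Phi(H)=X/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $Y$ is an Enriques orbifold for both orientations. By Proposition~\ref{prop:oriented}, it suffices to show that $Y$ is flat eight-nodal or has an orientation-reversing isometry.

Both halves of the Weyl tensor vanish, so $Y=\IR^4/\Pi$ is flat. Let $M$ be the translation lattice and $\Pi_0\subset SO(4)$ the point group. It acts through a group of order $2$ on self-dual forms, and also on anti-self-dual forms. In suitable complex coordinates, $\Pi_0$ therefore lies in the group of order $8$ generated by $g=\diag(i,-i)$ and $\diag(1,-1)$. It contains $-1$, because $X$ is not a torus. Hence $\Pi_0$ is either $\{\diag(\pm1,\pm1)\}$ or the whole group. The singularities of $Y$ are isolated, so the elements with linear part $\pm\diag(1,-1)$ act freely on $\IC^2/M$. In the first case $Y$ is therefore flat eight-nodal.

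In the second case $M$ is a $\IZ[i]$-module. Let $M_1,M_2$ be its intersections with the axes, and scale the coordinates so that $M_k=\IZ[i]$. Then $M/(M_1\oplus M_2)$ is the graph of an isomorphism between submodules of $\frac12\IZ[i]/\IZ[i]$. Choose the origin so that $g\in\Pi$, and take $\sigma(z)=(z_1+c_1,-z_2+c_2)$ in $\Pi$. The group relations and the freeness of $\pm\sigma$ give
\[
2c_k\in\IZ[i],\qquad (g-1)c\in M,\qquad c_k\notin\mathrm{pr}_kM .
\]
Put $e=(1+i)/2$. One possibility is $M=\IZ[i]^2$ and $c\equiv(e,e)$. The only other is $M=\IZ[i]^2+\IZ(e,e)$, and then $c\equiv(\frac12,\frac12)$ after multiplying the coordinates by powers of $i$. So the oriented orbifold is determined by $[M:M_1\oplus M_2]$ and the covolumes of $M_1$ and $M_2$. Its mirror image under $z_2\mapsto\bar z_2$ has the same invariants. Hence $Y$ has an orientation-reversing isometry.
\end{proof}

Two-point fibers do occur. For instance, let $T^4$ be a product of two $2$-tori of different areas, neither of which has an orientation-reversing isometry.

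\section{Weierstrass Models of the Boundary}

In this section we construct the homeomorphism in Theorem~\ref{thm:model}. We first define it on smooth surfaces and then extend it by a connectedness argument.

\subsection{The Arithmetic Groups}
Let $\nu=S,P,D$ correspond to $a_{1,1},a_{2,1},a_{2,2}$. Let $\ell=\IZ f$ represent the stratum, with $\rho f=\eta f$. Put $L=\ell^\perp/\ell$, and let $\theta$ be the involution induced by $\rho$.

For $\nu=P$ we take $f$ in the first summand $U$. Then $\theta$ exchanges two copies of $U\oplus E_8$. For $\nu=S,D$, let $e_1,f_1$ and $e_2,f_2$ be standard bases of the two copies of $U$ exchanged by $\rho$, and take $f=e_1+\eta e_2$. Then $L=U\oplus U\oplus E_8^2$, where the second summand has basis $e_1,f_1-\eta f_2$. The involution $\theta$ is $-1$ on the first summand, is $-\eta$ on the second, and exchanges the copies of $E_8$.

Choose an isotropic $s\in\Lambda$ with $(s,f)=1$. The image $e\in L$ of $\rho s-\eta s$ defines a class
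\[
\epsilon\in\CH\coloneqq\ker(\theta+\eta)/(\theta-\eta)L,
\]
which does not depend on $s$. Let $O_\theta$ be the centralizer of $\theta$ in $O(L)$, and let $\CE$ be the $O_\theta$-orbit of $\epsilon$. For $\nu=S,D$, the choice $s=f_1$ shows that $\epsilon$ is a nonzero isotropic vector for the quadratic form $\frac12x^2\bmod2$. The groups $O(U^2)$ and $O(U)$ are transitive on such vectors. We obtain:
\[
\begin{array}{c|r|c|c|c|c}
\nu&\eta&L^+&L^-&\CH&|\CE|\\ \hline
S&1&E_8(2)&U^2\oplus E_8(2)&U^2/2U^2&9\\
P&-1&U(2)\oplus E_8(2)&U(2)\oplus E_8(2)&0&1\\
D&-1&U\oplus E_8(2)&U\oplus E_8(2)&U/2U&2
\end{array}
\]

\begin{lemma}\label{lem:group}
The image in $O_\theta$ of the stabilizer of $\ell$ in $\Gamma$ is the stabilizer of $\epsilon$.
\end{lemma}

\begin{proof}
The image fixes $\epsilon$ because this class is canonical. Conversely, split $\Lambda=\langle f,s\rangle\oplus L$. An isometry acting as $\eta$ on $\ell$ and as $\theta$ on $\ell^\perp/\ell$ is determined by its vector $e$. Conjugating $\rho$ by $1\oplus\gamma$, with $\gamma\in O_\theta$, replaces $e$ by $\gamma e$. Conjugating by the Eichler transvection attached to $f$ and $x\in L$ changes $e$ by $\pm(\theta-\eta)x$. If $\gamma\epsilon=\epsilon$, the product of $1\oplus\gamma$ with a suitable transvection therefore commutes with $\rho$.
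\end{proof}

Let $\CD_\theta$ be the space of $\theta$-invariant positive $2$-planes in $L_\IR$, and $\CD_\theta^0$ the subset orthogonal to no root. Let $\CD_\theta^+$ be the union of $\CD_\theta$ with the invariant points $(\ell\subset W,[h])$ such that $W^\perp/W\cong D_{16}^+$. By Theorem~\ref{thm:input} and Lemma~\ref{lem:group}, $\CN$ is the disjoint union of the three closed subsets
\[
\CN_\nu=O_\theta\backslash(\CD_\theta^+\times\CE).
\]
We also put $\CN'_\nu=O_\theta\backslash\CD^+_\theta$.

\subsection{Smooth Surfaces}
Write $V^0_\nu=V_\nu\cap V^0$.

\begin{lemma}\label{lem:smooth}
Periods give a continuous bijection $\CG_\nu\backslash V_\nu^0\to O_\theta\backslash\CD_\theta^0$.
\end{lemma}

\begin{proof}
Let $\tau\in\CG$ be an involution fixing $p\in V^0$. By the Torelli theorem, it suffices to show that $(L_p,\tau^*)\cong(L,\theta)$ if and only if some element of $\CG$ carries $\tau$ to $\tau_\nu$ and $p$ into $V_\nu$.

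For $\nu=S$, the involution $\theta$ is $-1$ on the period plane. So we consider holomorphic anti-symplectic $\tau$, whose invariant lattice is $U\oplus L_p^+$. This is isomorphic to $U\oplus E_8(2)$ exactly when $L_p^+\cong E_8(2)$, since in that case $L_p^+(\frac12)$ is even unimodular of rank $8$. By Theorem~\ref{thm:nikulin}, the condition is that $\tau$ fixes exactly two tori. Such a $\tau$ has determinant $-1$, so it is the fiberwise inversion or a conjugate of $\tau_S$. The former fixes the zero section. The latter fixes exactly the fibers over $0$ and $\infty$, which are then smooth.

For $\nu=P,D$, the involution $\theta$ reflects the period plane. So we consider antilinear $\tau$, whose invariant lattice is $L_p^+$. It is conjugate to $\tau_P$, which has no fixed points, or to $\tau_D$, which has some. This settles $\nu=P$.

Let $\tau=\tau_D$. If $\Delta<0$ on $\IR\IP^1$, the real locus consists of two circle bundles over a circle. They are tori, as the real locus of a K3 surface is orientable. Otherwise $\Delta>0$ somewhere, because the singular fibers of a smooth $Z_p$ have type $I_1$ or $II$. Perturb $p$ so that $\Delta$ has simple zeros. Each real component that misses the zero section is then a family of ovals over an interval, shrinking to a point at both ends. It is a sphere, so the real locus is not two tori. Theorem~\ref{thm:nikulin} finishes the proof.
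\end{proof}

\subsection{Extension over the Singular Locus}
Call a dense subset $A^0\subset A$ \emph{non-separating} if every neighborhood $N$ of a point of $A$ contains a neighborhood $N'$ of that point such that $N'\cap A^0$ lies in one connected component of $N\cap A^0$. Call a continuous map \emph{finite} if it is proper with finite fibers. All spaces in the next two lemmas are locally compact and metrizable. The first is the principle behind Fox's completion of a branched cover \cite{Fox}.

\begin{lemma}\label{lem:fox}
Let $A^0\subset A$ be non-separating, let $\pi:A'\to\CB$ be finite, and let $\phi:A^0\to A'$ be continuous. If $\pi\phi$ extends continuously to $A$, so does $\phi$.
\end{lemma}

\begin{proof}
Let $x\in A$ have image $y\in\CB$. Choose disjoint open neighborhoods of the points of $\pi^{-1}(y)$. By properness, their union contains $\phi(N\cap A^0)$ for some neighborhood $N$ of $x$. One of them then contains $\phi(N'\cap A^0)$. They can be chosen arbitrarily small, so $\phi$ has a limit at every $x$. These limits define the extension.
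\end{proof}

\begin{lemma}\label{lem:local}
The spaces $\CN_\nu$, $\CN'_\nu$, $\CG_\nu\backslash V_\nu$ and $\CG_S\backslash\widehat V_S$ are finite over $\CB$. In each of them other than $\CN_D$, the preimage of $\CG\backslash V^0$ is non-separating. Moreover, $V_D^0$ is connected.
\end{lemma}

\begin{proof}
\emph{Period spaces.} The set $\CN$ is the preimage of $\CB$ in the compact space $\overline\CM\en$, which gives properness. Points in a fiber of $\CN'_\nu\to\CB$ correspond to conjugacy classes of involutions in a stabilizer in $O(L)$. This stabilizer is finitely generated and virtually nilpotent, so there are finitely many.

Every point of $\CD_\theta^+$ has a basis of neighborhoods whose intersections with $\CD_\theta$ are connected. At a boundary point, these intersections are products of a ball, a ray and a unipotent group in horospherical coordinates \cite{BJ}. The locus orthogonal to a root $\delta$ has codimension $2$, unless $\nu=D$ and $\delta\in L^\pm$. In that case it is the mirror of the reflection $s_\delta\in O_\theta$, whose two sides are identified in $\CN'_D$. These loci are locally finite in $\CD_\theta$, and non-separation follows.

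\emph{Spaces of pairs.} The fibers are finite because stabilizers in $\CG$ are finite. For properness, suppose $p_i\in V_\nu$ and $\gamma_ip_i\to p$ with $\gamma_i\in\CG$. The involutions $\gamma_i\tau_\nu\gamma_i^{-1}$ subconverge, since $\CG$ acts properly. Nearby involutions in a Lie group are conjugate by elements near the identity. Hence $\gamma_i$ subconverges modulo $\CG_\nu$, and so does $p_i$.

Both $V_S$ and $\widehat V_S$ are Zariski open in complex affine spaces; for $\widehat V_S$, solve for $b(0)$ and $b(\infty)$. The smooth locus is Zariski open and nonempty, hence non-separating.

Let $\nu=P,D$, and let $t\in\IP^1$ be a point not fixed by $\tau_\nu$. The $1$-jets at $t$ of invariant forms $a,b$ can be prescribed freely. A singular point of $Z_p$ over $t$ imposes two complex conditions on them. So the pairs singular over some such $t$ form a semialgebraic set of real codimension at least $2$. This settles $\nu=P$.

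For $\nu=D$ it remains to consider the open set of real pairs with $\Delta<0$ on $\IR\IP^1$. Put $r=u^2+v^2$. If $(a,b)\in V_D$, then $(a-\varepsilon r^4,b)$ lies in this open set for every $\varepsilon>0$. Two points of the open set near $(a,b)$ can therefore be joined in it: subtract a small multiple of $r^4$ from both, and connect the results by a segment. With a large multiple, any two points can be joined. The paths can be moved off the set of codimension $2$.
\end{proof}

The bijection in Lemma~\ref{lem:smooth} is proper, hence a homeomorphism. Applying Lemma~\ref{lem:fox} to it and to its inverse gives a homeomorphism over $\CB$,
\begin{equation}\label{eq:undecorated}
\CG_\nu\backslash V_\nu\cong\CN'_\nu .
\end{equation}

\subsection{Decorations}

\begin{proposition}\label{prop:decorated}
The homeomorphism \eqref{eq:undecorated} lifts to a homeomorphism $\CG_\nu\backslash\widehat V_\nu\cong\CN_\nu$.
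\end{proposition}

\begin{proof}
For $\nu=P$ there is nothing to prove.

\smallskip\noindent\textbf{Case $\nu=S$.}
Let $p\in V_S^0$, and let $E_0\sqcup E_\infty$ be the fixed set of $\tau_S$. For large odd $k$, localization in equivariant cohomology gives
\[
H^k_{\IZ_2}(Z_p,\IZ)\cong H^k_{\IZ_2}(E_0\sqcup E_\infty,\IZ)\cong H^1(E_0,\IF_2)\oplus H^1(E_\infty,\IF_2).
\]
In the Borel spectral sequence of $Z_p$, the only nonzero term of total degree $k$ is $H^{k-2}(\IZ_2,H^2(Z_p,\IZ))=\CH$. So the right side is naturally a subquotient of $\CH$. Both groups have order $16$, hence $\CH\cong E_0[2]\oplus E_\infty[2]$ naturally.

The part of $\widehat V_S$ over $V_S^0$ is connected. The nine pairs of nonzero $2$-torsion points therefore form one monodromy orbit, and only six other nonzero classes remain. The set $\CE$ is monodromy-invariant and consists of nine nonzero classes, so it is this orbit. This gives the lift over the smooth locus. Lemmas~\ref{lem:fox} and~\ref{lem:local} extend it and its inverse.

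\smallskip\noindent\textbf{Case $\nu=D$.} We proceed in three steps.

1. For $p\in V_D^0$, let $T$ be the real torus $\{x\ge x_3\}$, which meets the zero section. Its class lies in $L^+$ and has square $0$. Let $\epsilon_T\in\CH$ be its image.

Consider a surface in $V_D$ whose only singularity is a node, at which exactly two of the roots meet. Smooth it by subtracting a multiple of $r^4$ from $a$. In local real coordinates, the smoothing and its vanishing sphere are
\[
\begin{array}{lll}
y^2=x^2-t^2-\varepsilon,&\{x\in\IR,\ y,t\in i\IR\},&\text{if }x_2=x_3,\\
y^2=t^2-x^2+\varepsilon,&\{x,y\in\IR,\ t\in i\IR\},&\text{if }x_1=x_2.
\end{array}
\]
Conjugation preserves the orientation of the first sphere and reverses that of the second. So the vanishing root $\delta$ lies in $L^+$ in the first case and in $L^-$ in the second.

The first sphere meets $T$ transversally in one point. Elements of $(\theta+1)L$ pair evenly with $L^+$, so $\epsilon_T\ne0$. The first case does occur (see step 2), and $V_D^0$ is connected. Hence $\epsilon_T$ is a locally constant $O_\theta$-equivariant map $\CD_\theta^0\to\CE$.

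This map and its complement in $\CE$ give two sections $\phi_\pm$ of $\CN_D\to\CN'_D$ over the smooth locus. They extend to $\CN'_D$ by Lemma~\ref{lem:fox} and are exchanged by the deck involution. Thus $\CN_D$ consists of two copies of $\CN'_D$ glued along the closed set $C=\{\phi_+=\phi_-\}$. It remains to show that $C$ is the wall.

2. A root $\delta\in L^+$ maps to the anisotropic vector of $\CH=U/2U$, so $s_\delta$ exchanges the two elements of $\CE$. Hence $C$ contains the one-nodal surfaces with $x_2=x_3\ne x_1$.

These surfaces are dense in the wall. Indeed, start with $(a,b)$ in the wall and subtract $\varepsilon r^4$ from $a$. Then add $cr^6$ to $b$, where $c>0$ is the least number for which $\Delta$ acquires a real zero $t_1$. We have $c\to0$ as $\varepsilon\to0$, and $x_2=x_3\ne x_1$ at $t_1$. Next subtract a small multiple of $m^2r^3$ from $a$, where $m$ is a real linear form vanishing at $t_1$. The only singularity over $\IR\IP^1$ is now a node over $t_1$. A general small perturbation preserving the $1$-jets at $t_1$ removes the other singularities, by the count in Lemma~\ref{lem:local}. So $C$ contains the wall.

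3. Suppose that a point of $C$ is not in the wall, which is closed. Lift it to $\CD_\theta^+$. Choose a neighborhood that avoids the preimage of the wall and has connected intersection with $\CD_\theta$. The function $\epsilon_T$ takes both values there. Along a general path between two such values, $\epsilon_T$ changes only on crossing the mirror of a root $\delta\in L^\pm$, where it is replaced by $s_\delta\epsilon_T$. Reflections in roots of $L^-$ act trivially on $\CH$, so some crossing has $\delta\in L^+$. The surface at this crossing has a single node. By step 1 it lies in the wall, a contradiction.
\end{proof}

\section{Fibers over Collapsed Limits}

\subsection{The Limit Metric}
Let $E_p$ be the generic fiber of $Z_p$, and let $j=1728\cdot4a^3/\Delta$. We say that $p$ is of \emph{Kummer type} if $p=(\alpha G^2,\beta G^3)$ with $G$ a quartic, necessarily squarefree. We include a proof of the following form of \cite[Thm.~4]{O1}.

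\begin{lemma}\label{lem:same}
Let $p=(a,b)$ and $p'$ be in $V$. Then $g_p=g_{p'}$ up to a constant if and only if one of the following holds:
\begin{enumerate}
\item $j$ is nonconstant, and $E_p$, $E_{p'}$ are isogenous over $\IC(t)$;
\item $p$ and $p'$ are of Kummer type with the same $G$;
\item $p'=(\lambda^2a,\lambda^3b)$ for some $\lambda\in\IC^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The metric is flat on its regular part exactly when $j$ is constant, possibly $\infty$. In that case $p$ is of Kummer type, or $b=0$, or $a=0$. The conformal factor is then $|G|^{-1}$, $|a|^{-1/2}$ or $|b|^{-1/3}$. Comparing divisors gives (2) or (3), and conversely.

Suppose $j$ is nonconstant. Then $w_1,w_2$ are linearly independent over $\IC$. Polarizing the identity $\mathrm{Im}(\bar w_1w_2)=c\,\mathrm{Im}(\bar w_1'w_2')$ gives $(w_1',w_2')=(w_1,w_2)A$ with $A\in\IC^*\cdot GL_2^+(\IR)$. The matrix $A$ conjugates one monodromy group to the other. Both have finite index in $SL_2(\IZ)$, so $A$ normalizes $M_2(\IQ)$ and is a multiple of a rational matrix. This gives (1). Conversely, an isogeny is a dominant rational map of K3 surfaces over $\IP^1$. It preserves the holomorphic $2$-form up to a constant, and hence the metric.
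\end{proof}

An isometry between two spaces $(\IP^1,g_p)$ is conformal or anti-conformal outside a finite set. It is therefore induced by an element of $\CG$.

\begin{lemma}\label{lem:generic}
For $p$ in an open dense subset of $V_\nu$, the form $\Delta$ has $24$ simple zeros, $E_p$ has no nontrivial cyclic isogeny, and $\Isom(\IP^1,g_p)=\langle\tau_\nu\rangle$.
\end{lemma}

\begin{proof}
The first condition is open and dense. Indeed, $V_P$ is a real form of $V$, the set $V_D$ is the closure of an open subset of a real form, and a general member of $V_S$ is a base change of a general rational elliptic surface. The poles of $j$ are then simple. An isogeny of prime degree $q$ would factor $j$ through $X_0(q)$, which has a cusp of width $q$. So there is none.

An element of $O(L)$ fixing every plane in $\CD_\theta$ is scalar on $L^-$. It is also scalar on $L^+$. For $\nu=S$, this holds because it acts trivially on the discriminant group $E_8/2E_8$. Hence the stabilizer in $\CG$ is $\langle i,\tau_\nu\rangle$ on an open dense set. By Lemma~\ref{lem:same}, every isometry of $g_p$ lifts to this stabilizer.
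\end{proof}

\begin{proposition}\label{prop:formula}
The map $\overline\Phi$ sends every point of $\CN_\nu$ over $p\in V_\nu$ to $Y_p$.
\end{proposition}

\begin{proof}
For $p$ as in Lemma~\ref{lem:generic}, this follows from Theorems~\ref{thm:input}(2) and~\ref{thm:OO}. So it suffices to show that $Y_p$ depends continuously on $p$. Let $p_i\to p$, and pass to a subsequence as in Theorem~\ref{thm:OO}. Write $g_{p_i}=e^{-\varphi_i}g_{\rm round}$. The functions $\varphi_i$ are uniformly quasi-subharmonic and converge outside a finite set, hence in $L^1$. So the curvature measures converge weakly. They are nonnegative, and the atoms of the limit have mass less than $2\pi$. Under these hypotheses the distance functions converge uniformly on $\IP^1\times\IP^1$, by Reshetnyak's theorem \cite[\S7.3]{Re}. The quotients by the fixed involution $\tau_\nu$ therefore converge.
\end{proof}

This reduces the computation of fibers to Lemma~\ref{lem:same}, in the following way.

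\begin{lemma}\label{lem:fiber}
Let $Y=Y_p$ with $p\in V_\nu$.
\begin{enumerate}
\item For $\nu=P,D$, the fiber $F(Y)$ is the set of decorated pairs in $\widehat V_\nu$ with metric $g_p$, modulo $\Isom(Y)$ and the scalings $(\lambda^2a,\lambda^3b)$ with $\lambda>0$.
\item For $\nu=S$ we have $Y=(\IP^1,g_{p^*})$. A point of $F(Y)$ is given by a pair $(a,b)\in V$ with metric $g_{p^*}$, an unordered pair of star points, and at each of these a root of $x^3+(a/s^2)(0)\,x+(b/s^3)(0)$, where $s$ is a local coordinate. These data are taken modulo $\Isom(Y)$ and the scalings with $\lambda\in\IC^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The topology of $Y$ determines $\nu$. In (1), the sphere $(\IP^1,g_p)$ is the orientation cover or the double of $Y$. So an isometry $Y_p\to Y_{p'}$ lifts to a conformal map commuting with $\tau_\nu$, and then to $\CG_\nu$. The scalars in $\CG_\nu$ are real or purely imaginary, and they act by the scalings with $\lambda>0$.

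In (2), replacing $(a_0,b_0)$ by $(s^2a_0,s^3b_0)$ multiplies the metric by $|s|^{-1}$. For $s=t^2$ we have $|s|^{-1}|ds|^2=4|dt|^2$, so $Y=(\IP^1,g_{p^*})$. The rest restates the definition of $\CG_S\backslash\widehat V_S$ in terms of $p^*$.
\end{proof}

Part (2) also proves Corollary~\ref{cor:sphere}.

\subsection{Isogenies}
Let $E$ be an elliptic curve with nonconstant $j$ over the function field $K$ of a real or complex curve. Since $\mathrm{End}(E)=\IZ$, its $K$-isogeny class is the set of monodromy-invariant lattices in $\IQ^2$ up to scale. In the real case the monodromy includes complex conjugation. This set is a product, over the primes $q$, of subtrees of the $(q+1)$-regular tree. Two members at distances $d_q$ are joined by a cyclic isogeny of degree $\prod q^{d_q}$. The degree of $j$ and the property of being the generic fiber of a K3 surface are invariant under isogeny.

\begin{lemma}\label{lem:isogeny}
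Let $p\in V$ have nonconstant $j$.
\begin{enumerate}
\item If $p$ has two star points, then cyclic isogenies in its class have degree at most $9$, and the class has at most $6$ members. With three star points, the class has at most $4$ members.
\item Let $p\in V_\nu$ with $\nu=P$ or $D$. Then cyclic isogenies of $E_p$ commuting with $\tau_\nu$ have degree at most $9$. Its real isogeny class has at most $6$ members in $V_P$, respectively at most $4$ members in $V_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cyclic isogeny of degree $n$ factors $j$ through $X_0(n)$. This curve must have genus $0$, so $n\ne11$. Also $\psi(n)=n\prod_{q\mid n}(1+1/q)$ divides $\deg j$.

With $k$ star points, $\deg j\le24-6k$. Hence $n\le9$ for $k=2$, and $n\le5$ for $k=3$. If all degrees are at most $9$, there are four possibilities. The class is a $2$-adic tree of diameter at most $3$, a $3$-adic tree of diameter at most $2$, a single edge, or a product of two edges. It has at most $6$, $5$, $2$ or $4$ members, respectively. If all degrees are at most $5$, the class is a $2$-adic tree of diameter at most $2$ or an edge. This proves (1).

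In (2), suppose $n\ge10$. Then $\psi(n)>12$, so the map from the base to $X_0(n)$ is an isomorphism of real curves. The cusp $\infty$ gives a real point at which $j$ has a simple pole. This is impossible: for $\nu=P$ there is no real point, and for $\nu=D$ we have $j\ge1728$ on $\IR\IP^1$. So $n\le9$, and the bound $6$ follows as before.

For a member of $V_D$, the period lattice at a general real point is rectangular. In each tree, the rectangular lattices form a line. Any two members in $V_D$ thus span a box in a product of lines, and by the bound just proved its degree is at most $9$. The monodromy-invariant lattices that are rectangular at every general real point form a product of segments. They correspond to the divisors of one integer $n\le9$, so there are at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Propositions~\ref{prop:decorated} and~\ref{prop:formula} give the first assertion. By Lemmas~\ref{lem:same} and~\ref{lem:fiber}, the five operations preserve $Y_p$. The same lemmas show that they generate all identifications, provided that in (3) we allow all isogenies of $E_p$ for $\nu=P,D$, and all isogenies of $E_{p^*}$ for $\nu=S$.

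For $\nu=S$, isogenies of $E_{p^*}$ correspond to isogenies of $E_p$ commuting with $\tau_S$. For $\nu=P,D$, conjugation acts on $\mathrm{Hom}(E_p,E_{p'})\cong\IZ$ by a sign. We make this sign positive by replacing $(a',b')$ with $(a',-b')$ if necessary, which is operation (2). Lemma~\ref{lem:isogeny} now bounds the degree.
\end{proof}

\subsection{Two-Dimensional Limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We apply Lemmas~\ref{lem:same} and~\ref{lem:fiber} throughout.

\smallskip\noindent\textbf{General fibers.}
Let $p$ be as in Lemma~\ref{lem:generic}. For $\nu=S$, the pair $p^*$ has exactly two star points, with three distinct roots at each. In all three cases $\Isom(Y_p)$ is trivial and there are no isogenies. This gives $9$ points for $\nu=S$. For $\nu=P$ we get the two pairs $(a,\pm b)$. For $\nu=D$ each of these has two decorations, which gives $4$ points.

\smallskip\noindent\textbf{Upper bounds.}
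Suppose that $p^*$ (for $\nu=S$) or $p$ (for $\nu=P,D$) is not of Kummer type. For $\nu=S$ there are then at most three star points. By Lemma~\ref{lem:isogeny}, the fiber has at most $6\cdot9$ points if there are two, and at most $4\cdot3\cdot9=108$ if there are three. For constant $j$ the first factor is $1$.

For $\nu=P,D$, the real pairs $(\lambda^2a,\lambda^3b)$ form two classes modulo $\lambda>0$. The bounds are therefore $6\cdot2=12$ and $4\cdot2\cdot2=16$.

\smallskip\noindent\textbf{Sharpness.}
For $\nu=S$, let $k(s)$ be a general cubic and consider
\[
y^2=x(x-k(s))(x-s\,k(s)).
\]
This K3 surface has fibers $I_2$ over $0,1,\infty$ and fibers $I_0^*$ over the roots of $k$. Together with its three quotients by points of order $2$, it gives four isogenous curves. Each has three distinct roots at every star point. An isometry preserves both triples of points, so it is trivial. The fiber has $108$ points.

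For $\nu=P,D$, start from the $2$-isogenous curves over $\IR(s)$
\[
y^2=x(x+1)(x+s^2),\qquad y^2=x\bigl(x-(1+s)^2\bigr)\bigl(x-(1-s)^2\bigr).
\]
Both have all $2$-torsion rational, so their real isogeny class contains six curves. They are semistable rational elliptic surfaces, singular over $\{0,\pm1,\infty\}$. Over $0<s<1$ both displayed curves have rectangular lattices. A rectangular lattice has two rectangular sublattices of index $2$, so four of the six curves are rectangular there.

Pull back to the conic $w^2=k(s)$, where $k$ is a general real quadratic. For $\nu=P$ take $k<0$ on $\IR$. For $\nu=D$ take $k\ge0$ only on an interval inside $(0,1)$. We obtain six pairs in $V_P$, respectively four pairs in $V_D$ with $\Delta<0$ on the real circle.

On the regular part, the curvature vanishes exactly at the two ramification points, because the Legendre parameter $s^2$ is unramified there as a function of $s$. An isometry therefore commutes with the deck involution. It descends to a conformal or anti-conformal map preserving $\{0,\pm1,\infty\}$ and the roots of $k$. For general $k$ this is the identity or conjugation. Hence the isometries fix each of our real curves, and the fibers have $12$ and $16$ points.

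\smallskip\noindent\textbf{Infinite fibers.}
The metrics $|G|^{-1}|dt|^2$ are exactly the flat orbifolds of type $p2$. Their quotients by anti-conformal isometric involutions are exactly the flat orbifolds of types $pgg$, $pmm$, $pmg$ and $cmm$. So the pairs of Kummer type account for precisely the last column of the table. For $\nu=P,D$ we take $G$ invariant under $\tau_\nu$. An isometry of $Y$ multiplies $G$ by a real constant, and so acts by $\beta\mapsto\pm\beta$.

For $\nu=P$, the nonzero real pairs $(\alpha,\beta)$ modulo positive scaling form a circle. The fiber is this circle, or an arc if some isometry changes the sign of $G$.

For $\nu=D$, normalize $\alpha=-3$, so that $\beta\in[-2,2]$. If $G$ has a real zero, all these pairs lie in the wall. The fiber is then $[-2,2]$ or its quotient by the sign. Otherwise we may assume $G>0$, and only $\beta=2$ lies in the wall. The fiber is then two intervals joined at an endpoint. In each case it is an arc.

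For $\nu=S$, a decoration at a zero of $G$ is a root of $\xi^3+\alpha\xi+\beta$. The Klein four-group in $\Isom(Y)$ has three orbits on the six pairs of zeros, and the stabilizer of a pair exchanges its elements. Dividing by this group leaves three copies of
\[
\Sigma=\bigl\{(\alpha,\beta,\{\xi,\xi'\})\bigr\}/\IC^*,
\]
where $\xi,\xi'$ are roots. The space $\Sigma$ is the union of two curves. On the first, $\xi=\xi'$. On the second, the three roots are $\xi,\xi'$ and $\xi''=-\xi-\xi'$. They are weighted projective lines, with coordinates $[\alpha:\xi]$ and $[\alpha:\xi'']$. They meet at the single point where $\xi=\xi'$ is a double root. So $\Sigma\cong S^2\vee S^2$.

The remaining isometries permute the three copies. One that preserves a copy acts on it trivially if it is conformal, and by complex conjugation otherwise. In the latter case the quotient is $D^2\vee D^2$.
\end{proof}

\subsection{Three-Dimensional Limits}

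\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $R=\diag(1,-1,-1)$. Each of the three space groups $\Pi$ is generated by a lattice $M$, by $-1$, and by $\gamma(x)=Rx+c$:
\[
\begin{array}{c|c|c}
\Pi&M&c\\ \hline
P2_1/c&\IZ^3&(\frac12,0,\frac12)\\[2pt]
C2/c&\IZ^3+\IZ(\frac12,\frac12,0)&(0,0,\frac12)\\[2pt]
P2/c&\IZ^3&(0,0,\frac12)
\end{array}
\]
Let $\mathcal T$ be the space of $R$-invariant inner products $h$ up to scale. Two points of $\mathcal T$ give homothetic orbifolds $\IR^3/\Pi$ exactly when they are related by the affine normalizer of $\Pi$. The normalizer acts on $\mathcal T$ through a subgroup $N_\Pi$ of $PGL(M/M^+)\cong PGL_2(\IZ)$. Its translation parts lie in $\frac12M$, so it fixes the nonzero class of $2c$ in $(M/M^+)\otimes\IF_2$. Hence $N_\Pi$ has index at least $3$.

On $T^4=\IR^3/M\times\IR/\IZ$ take the metric $h+\varepsilon^2ds^2$ and the involution $\sigma(x,s)=(\gamma x,s+\frac12)$. Both $\pm\sigma$ act freely, so we obtain flat eight-nodal orbifolds. As $\varepsilon\to0$ they collapse to $(\IR^3,h)/\Pi$.

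The Kummer construction embeds $H_2(T^4,\IZ)(2)$ primitively in $\Lambda$. The period is the self-dual subspace of $H_2(T^4,\IR)$. The sublattice $W=M\wedge\partial_s\cong M$ is isotropic, and $\rho$ acts on it by $R$. As $\varepsilon\to0$, the period moves under the one-parameter group that scales $W$ and $\bigwedge^2M$ inversely, and converges to $(W,[h])$. By Proposition~\ref{prop:oriented} and continuity,
\[
\overline\Phi(W,[h])=(\IR^3,h)/\Pi\qquad\text{for all }[h]\in\mathcal T.
\]
The stratum of $W$ is $\Gamma_W\backslash\mathcal T$, where $\Gamma_W\subset PGL(W/W^+)$ is the image of the stabilizer of $W$. Since $\overline\Phi$ is well defined on it, evaluating at a general $h$ gives $\Gamma_W\subset N_\Pi$. The three space groups are not isomorphic, so they give three different strata.

To prove $\Gamma_W=N_\Pi$, we count the points of $\CN_S$ over a general point of type (c) in $\CB$ in two ways. In terms of flags $W^+\subset W$, their number is
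\[
\sum_W\,[PGL(W/W^+):\Gamma_W],
\]
summed over the $\Gamma$-classes of invariant $W$ with $W^\perp/W\cong D_{16}^+$.

In terms of Proposition~\ref{prop:decorated}, take $p=(-3G^2,2G^3)$ with $G=u^4+\mu u^2v^2+v^4$ general. Its stabilizer in $\CG$ is the group $\IZ_2^3$ generated by $i$, $\tau_S$ and $(u,v)\mapsto(v,u)$. It contains three conjugates of $\tau_S$. For each of them, a decoration chooses the simple or the double root at the two fixed points. These fixed points are exchanged by the stabilizer, which leaves three choices. So the sum equals $9$.

We have already found three terms that are each at least $3$. Hence there are no others, each equals $3$, and $\Gamma_W=N_\Pi$. This proves the bijections. The fixed set of $\gamma$ on $T^3/\{\pm1\}$ is empty, one circle or two circles in the three rows. By \cite[\S5]{O2}, the strata are $\CM(b_3)$, $\CM(b_4)$ and $\CM(b_5)$.
\end{proof}

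\subsection{The Segment and Local Branches}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
We use the list of flags in \cite[Thm.~4.7]{O2}. The strata not yet considered are $b_1,b_2,b_6$, the eight strata of type (c) adjacent to them, and the six points of type (d). These are the $17$ strata.

The closure of the stratum of $W$ is obtained by adding the invariant flags $\ell\subset W$ and the invariant planes $I\subset W$. The class of such a plane is determined by the divisors of its vectors in $\Lambda^\pm$ and by their discriminant classes \cite[\S4.5]{O2}. For the listed representatives this gives
\[
b_1:\ d_{1,1},d_{2,1},d_{2,4};\qquad b_2:\ d_{1,1},d_{2,2},d_{2,4};\qquad b_6:\ d_{1,2},d_{2,3}.
\]
So the two components are $\overline{\CM(b_1)}\cup\overline{\CM(b_2)}$ and $\overline{\CM(b_6)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:branches}]
We have $\overline\Phi^{-1}(\FM\en^{sm})=\CM\en^0$, so $\overline\Phi$ restricts to a homeomorphism between these spaces. By Theorem~\ref{thm:input}(3), each $\xi\in F(Y)$ has a neighborhood that meets exactly one component of $\overline\Phi^{-1}(N)\cap\CM\en^0$. This component is a locally constant function of $\xi$. By compactness, every component accumulating at $Y$ arises in this way.

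For small $N$, the set $\overline\Phi^{-1}(N)$ lies in a union of disjoint neighborhoods of the finitely many components of $F(Y)$. Different components of $F(Y)$ then give different components of $N\cap\FM\en^{sm}$. The numerical values follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
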